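\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cDP}{\chi_\mathrm{DP}}
\newcommand{\fDP}{f_\mathrm{DP}}
\newcommand{\gDP}{g_\mathrm{DP}}
\DeclareMathOperator{\mad}{mad}

\title{An asymptotically sharp lower bound on the number of edges in DP-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\fDP(n,k)$ and $f_\ell(n,k)$ for the least number of edges of a DP $k$-critical and of a list $k$-critical graph on $n$ vertices. We prove that for $k\geq 8$ and $n\geq k+2$ both numbers exceed
$$\left(k-\frac{12}{\sqrt k}\right)\frac n2-\frac k2 .$$
For large $k$, the best previous coefficient of $n/2$ was $k-1+\frac1{24}$, and no coefficient larger than $k-\frac{2}{k-1}$ is possible. This confirms a prediction of Bradshaw. A more precise form of the bound improves the known ones for every $k\geq 21$. We also show that for $k\geq 283$, every $K_k$-free graph with maximum average degree less than $k-1+\frac{k-3}{2k-1}$ is DP $(k-1)$-colorable, and this threshold is exact.
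\end{abstract}

\maketitle

\section{Introduction}

\emph{Graphs} are finite and simple, while \emph{multigraphs} are allowed parallel edges but not loops. For a vertex $v$ of a multigraph $G$, we write $d_G(v)$ for the number of edges at $v$ and $N_G(v)$ for the set of its neighbors. For disjoint $S,S'\subseteq V(G)$, the number of edges between $S$ and $S'$ is $\|S,S'\|$. We abbreviate $\{v\}$ to $v$, $S\cup\{v\}$ to $S+v$, and $S\setminus\{v\}$ to $S-v$. A \emph{clique} is a set of pairwise adjacent vertices. The largest average degree of a nonempty subgraph of $G$ is $\mad(G)$, and $[a,b]$ is the set of integers from $a$ to $b$.

\subsection{Known results on proper coloring}

A graph of chromatic number $k$ is \emph{$k$-critical} if all its proper subgraphs have smaller chromatic number. Apart from $K_k$, such a graph has at least $k+2$ vertices. Let $f(n,k)$ be the least number of edges of a $k$-critical graph on $n$ vertices. The minimum degree gives $f(n,k)\geq (k-1)n/2$. Following Bradshaw~\cite{Br}, we measure the gain over this trivial bound by
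$$g(k)=\liminf_{n\to\infty}\frac{2f(n,k)}{n}-(k-1).$$
Gallai~\cite{Ga} proved that $g(k)\geq\frac{k-3}{k^2-3}$. We will use the following two bounds.

\begin{thm}[Dirac~\cite{Di}]\label{thm:Dirac}
For $k\geq 4$ and $n\geq k+2$, we have $2f(n,k)\geq (k-1)n+k-3$.
\end{thm}

\begin{thm}[Kostochka and Yancey~\cite{KY}]\label{thm:KY}
For $k\geq 4$ and $n\geq k+2$, we have
$$2f(n,k)\geq (k-1)n+\frac{k-3}{k-1}(n-k).$$
\end{thm}

Graphs built by the construction of Haj\'os~\cite{Ha} attain the second bound when $n\equiv 1\pmod{k-1}$, so $g(k)=\frac{k-3}{k-1}$. Applying Theorem~\ref{thm:Dirac} for $n\leq 2k-1$ and Theorem~\ref{thm:KY} for $n\geq 2k-1$ gives
\begin{equation}\label{eq:uniform}
f(n,k)\geq\left(k-1+\frac{k-3}{2k-1}\right)\frac n2\qquad\text{for all } n\geq k+2.
\end{equation}

\subsection{Known results on list coloring}

The \emph{list chromatic number} $\chi_\ell(G)$, due to Vizing~\cite{Vi} and to Erd\H os, Rubin, and Taylor~\cite{ERT}, is the least $k$ such that $G$ can be properly colored from any lists of size $k$ given to its vertices. Replacing $\chi$ by $\chi_\ell$ in the definitions above yields \emph{list $k$-critical} graphs and the functions $f_\ell(n,k)$ and $g_\ell(k)$. A minimum over an empty family is taken to be $\infty$.

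The bound of Gallai carries over to list coloring, and so does that of Dirac~\cite{KS02}. Better bounds on $g_\ell(k)$ were found by Kostochka and Stiebitz~\cite{KS03}, Kierstead and Rabern~\cite{KR}, Cranston and Rabern~\cite{CR}, and Rabern~\cite{Ra16,Ra18}. Each of them is of order $1/k$, whereas $g(k)$ tends to $1$.

\subsection{Known results on DP-coloring and our results}

DP-coloring, also called correspondence coloring, is due to Dvo\v r\'ak and Postle~\cite{DP}. A \emph{cover} $(H,L)$ of a multigraph $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into possibly empty independent sets $L(v)$, $v\in V(G)$. For distinct $u$ and $v$, the edges between $L(u)$ and $L(v)$ must form a union of $\|u,v\|$ matchings. An \emph{$(H,L)$-coloring} picks one color from each $L(v)$ so that no two of the picked colors are adjacent. Given a function $h$ on $V(G)$, an \emph{$h$-cover} is a cover with $|L(v)|=h(v)$ for all $v$, and $G$ is \emph{DP $h$-colorable} if each of its $h$-covers has a coloring. The least constant $h$ with this property is $\cDP(G)$. A list assignment gives rise to a cover, in which copies of the same color at adjacent vertices are joined. Hence $\chi(G)\leq\chi_\ell(G)\leq\cDP(G)$. Using $\cDP$ in place of $\chi$, we define \emph{DP $k$-critical} graphs, $\fDP(n,k)$, and $\gDP(k)$.

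A \emph{degree-cover} is a cover with $|L(v)|\geq d_G(v)$ for all $v$. A graph is a \emph{GDP-forest} if each of its blocks is a complete graph or a cycle.

\begin{thm}[Dvo\v r\'ak and Postle~\cite{DP}; Bernshteyn, Kostochka, and Pron'~\cite{BKP}]\label{thm:GDP}
A connected graph that has a degree-cover with no coloring is a GDP-forest.
\end{thm}

This theorem gives Gallai's bound for $\gDP(k)$. Dirac's bound for $\fDP(n,k)$ is due to Bernshteyn and Kostochka~\cite{BK}. The first improvement on Gallai's bound in this setting was the next result; the case $k=4$ is treated in~\cite{BCKX2}.

\begin{thm}[Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX}]\label{thm:BCKX}
Let $k\geq5$, $n\geq k+2$, and $\lambda=\lceil\frac{k^2-7}{2k-7}\rceil$. Both $\fDP(n,k)$ and $f_\ell(n,k)$ are at least $\left(k-1+\frac1\lambda\right)\frac n2+\frac1\lambda$.
\end{thm}

Here the gain $1/\lambda$ is about $2/k$. A gain that does not tend to zero was obtained in 2026.

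\begin{thm}[Bradshaw~\cite{Br}]\label{thm:Br}
Let $k\geq47$ and $n\geq k+2$. Both $\fDP(n,k)$ and $f_\ell(n,k)$ are at least $\left(k-1+\frac1{28}\right)\frac n2+\frac{k-1}{56}$. If $k\geq352$, then both are at least $\left(k-1+\frac1{24}\right)\frac n2+\frac{k-1}{48}$.
\end{thm}

Bradshaw~\cite{Br} suggested that $g_\ell(k)$ and $\gDP(k)$ tend to $1$, as $g(k)$ does. We prove this. For $k\geq 8$, let
\begin{equation}\label{eq:epsk}
\eps_k=\max\left\{\left(1-\frac{2j}{k-3}\right)\frac{j-1}{j+16}\;:\;j\in\mathbb Z,\ 2\leq j<\frac{k-3}2\right\}.
\end{equation}
The sequence $\eps_k$ is positive and increasing, and
\begin{equation}\label{eq:rate}
\eps_k>1-\frac{12}{\sqrt k}.
\end{equation}
Indeed, \eqref{eq:rate} is trivial for $k\leq144$. For larger $k$, the choice $j=\lceil3\sqrt k\,\rceil-16$ makes each factor in~\eqref{eq:epsk} greater than $1-6/\sqrt k$. Our main result is as follows.

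\begin{thm}\label{thm:main}
Let $k\geq8$, and let $G$ be an $n$-vertex graph that is DP $k$-critical or list $k$-critical. Then $G$ is $k$-critical or
$$|E(G)|>(k-1+\eps_k)\frac n2 .$$
Consequently, for $n\geq k+2$, both $\fDP(n,k)$ and $f_\ell(n,k)$ are at least
\begin{equation}\label{eq:main}
\min\left\{f(n,k),\ (k-1+\eps_k)\frac n2\right\}>\left(k-\frac{12}{\sqrt k}\right)\frac n2-\frac k2 .
\end{equation}
\end{thm}

For all $k\geq21$ and $n\geq k+2$, the minimum in~\eqref{eq:main} is larger than the bounds in Theorems~\ref{thm:BCKX} and~\ref{thm:Br}. To see this, note that $\eps_k\geq\frac{16}{189}$ and $\lambda\geq13$ in this range. By~\eqref{eq:uniform}, the minimum is at least $(k-1+\frac{16}{189})\frac n2$, and $\frac{16n}{189}$ exceeds both $\frac{n+2}{13}$ and $\frac{n+k-1}{24}$. Table~\ref{table} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{|r||c|c||c|r||c|}
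\hline
$k$ & BCKX~\cite{BCKX} & Br~\cite{Br} & This paper & $j$ & Upper bound\\
\hline\hline
21 & 0.0769 & & 0.0846 & 5 & 0.9000\\
30 & 0.0588 & & 0.1262 & 6 & 0.9311\\
50 & 0.0370 & 0.0357 & 0.1988 & 10 & 0.9592\\
100 & 0.0192 & 0.0357 & 0.3149 & 17 & 0.9798\\
500 & 0.0039 & 0.0416 & 0.5931 & 51 & 0.9960\\
1000 & 0.0019 & 0.0416 & 0.6909 & 78 & 0.9980\\
10000 & 0.0001 & 0.0416 & 0.8897 & 276 & 0.9998\\
\hline
\end{tabular}
\medskip
\caption{Bounds on $\gDP(k)$ and $g_\ell(k)$, with the value of $j$ used in~\eqref{eq:epsk}.}
\label{table}
\end{table}

\begin{cor}\label{cor:limit}
For $k\geq8$, both $\gDP(k)$ and $g_\ell(k)$ lie between $\eps_k$ and $\frac{k-3}{k-1}$. In particular,
$$\lim_{k\to\infty}\gDP(k)=\lim_{k\to\infty}g_\ell(k)=1.$$
\end{cor}

When $n$ is not too large, we get exact values. The case $t=2$ below follows from~\cite{BK,KS02}.

\begin{cor}\label{cor:exact}
If $t$ is an integer with $2\leq t\leq\sqrt k/12$ and $n=t(k-1)+1$, then
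$$\fDP(n,k)=f_\ell(n,k)=f(n,k)=\frac{(k-1)n+(t-1)(k-3)}2 .$$
\end{cor}

Behind these results is the fact that, in sufficiently sparse graphs, DP-coloring with $k-1$ colors is no harder than proper coloring.

\begin{thm}\label{thm:mad}
Let $k\geq8$. If a graph $G$ satisfies $\chi(G)\leq k-1$ and $\mad(G)\leq k-1+\eps_k$, then $\cDP(G)\leq k-1$.
\end{thm}

Bradshaw~\cite{Br} showed that for $k\geq352$, a $K_k$-free graph $G$ with $\mad(G)\leq k-1+\frac1{24}$ is DP $(k-1)$-colorable. We determine the best constant in this extension of Brooks' Theorem.

\begin{cor}\label{cor:Brooks}
Let $k\geq283$. Every $K_k$-free graph $G$ with $\mad(G)<k-1+\frac{k-3}{2k-1}$ is DP $(k-1)$-colorable. Moreover, \eqref{eq:uniform} holds for $\fDP(n,k)$ and for $f_\ell(n,k)$. In neither statement can $\frac{k-3}{2k-1}$ be replaced by a larger number.
\end{cor}

\subsection{Outline of the proof and structure of the paper}

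We use the potential method of Kostochka and Yancey~\cite{KY}. As in~\cite{BCKX}, the induction runs over multigraphs with lists of varying sizes. From Bradshaw~\cite{Br} we take the idea of strengthening the induction hypothesis by an additive term that grows with $k$. The proof has the following parts.

\begin{enumerate}
\item Graphs that are not $(k-1)$-colorable are covered by Theorem~\ref{thm:KY}, so we make $(k-1)$-colorability a hypothesis of the induction. Then there are no exceptional graphs, and a proper coloring tells us which vertices can safely be identified.

\item We show that in a minimum counterexample, a clique of low vertices cannot be too large, even after we add to it its common neighbors of small degree (Lemma~\ref{lem:clique}). Large cliques of low vertices are also excluded in~\cite{BCKX,Br}. Our argument works for gains arbitrarily close to $1$.

\item By part (2), low vertices have on average many edges that leave these cliques. We show that the other vertices cannot receive many such edges (Lemma~\ref{lem:assign}). For list coloring, configurations formed by low components and their neighbors were studied in~\cite{KS03,KR}. Our tool is the counting method of Rosenfeld~\cite{Ro}, in a form close to that of Wanless and Wood~\cite{WW}.

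\item A short discharging argument combines parts (2) and (3).
\end{enumerate}

Section~\ref{sec:setup} states the theorem that is proved by induction, and Section~\ref{sec:GDP} collects simple facts on GDP-forests. Parts (2) and (3) occupy Section~\ref{sec:min}, and part (4) is Section~\ref{sec:dis}. The results stated above are derived in Section~\ref{sec:bounds}.

\section{The setup}\label{sec:setup}

Fix integers $k$ and $j$ with $2\leq j<(k-3)/2$, so that $k\geq2j+4$. Put
$$\theta=1-\frac{2j}{k-3},\qquad\alpha=\frac{\theta}{j+16},\qquad\eps=(j-1)\alpha,\qquad\gamma=(1-\eps)(k-1)-2.$$
The numbers $\theta$, $\alpha$, and $\eps$ lie strictly between $0$ and $1$, and $\eps+17\alpha=\theta$. It follows that $\gamma=2j-2\theta+17\alpha(k-1)$. Since $2\theta+\eps=(3j+31)\alpha\leq16\alpha(k-1)$, we obtain
\begin{equation}\label{eq:gamma}
\gamma\geq2j+\eps+\alpha(k-1).
\end{equation}

A triple $(G,h,M)$ is \emph{admissible} if $G$ is a multigraph with $\chi(G)\leq k-1$, $h$ is a function from $V(G)$ to $[0,k-1]$, and $M\subseteq V(G)$ is a set such that $G-M$ has no parallel edges. The vertices of $M$ are \emph{marked}; they will arise from identifications. The \emph{potential} of a vertex $v$ is
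$$\rho(v)=\begin{cases}
k-1+\eps-2(k-1-h(v)) & \text{if } v\notin M,\\
k-1+\eps-2(k-1-h(v))-\gamma & \text{if } v\in M,
\end{cases}$$
and the potential of a set $S\subseteq V(G)$ is
$$\rho(S)=\sum_{v\in S}\rho(v)-2|E(G[S])|.$$

\begin{thm}\label{thm:stronger}
If $(G,h,M)$ is admissible and $\rho(S)>-2j$ for every $S\subseteq V(G)$, then $G$ is DP $h$-colorable.
\end{thm}

When a cover $(H,L)$ of $G$ is fixed, a \emph{coloring of} $S\subseteq V(G)$ means a coloring of the induced cover of $G[S]$. If $\varphi$ is such a coloring and $v\notin S$, then $L_\varphi(v)$ is the set of colors in $L(v)$ with no neighbor in $\varphi(S)$. We call these colors \emph{available}. The inequality $|L_\varphi(v)|\geq|L(v)|-\|v,S\|$ gives the following.

\begin{obs}\label{obs:residual}
Let $(G,h,M)$ be admissible, let $(H,L)$ be an $h$-cover of $G$, and let $\varphi$ be a coloring of $S$. Let $G'$ be an induced subgraph of $G-S$, and put $h'(v)=|L_\varphi(v)|$ for $v\in V(G')$. Then $(G',h',M\cap V(G'))$ is admissible, and its potential $\rho'$ satisfies $\rho(S\cup Z)\leq\rho(S)+\rho'(Z)$ for all $Z\subseteq V(G')$.
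\end{obs}

\section{Properties of GDP-forests}\label{sec:GDP}

The first lemma is standard.

\begin{lemma}\label{lem:degree}
Let $(H,L)$ be a degree-cover of a connected graph $T$ that has no coloring.
\begin{enumerate}[\rm(a)]
\item Every $y\in V(T)$ satisfies $|L(y)|=d_T(y)$.
\item If $zv\in E(T)$, $d_T(z)=d_T(v)$, and $z$ is not a cut vertex, then the matching between $L(z)$ and $L(v)$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|L(y)|>d_T(y)$, then we can color $T$ greedily in order of nonincreasing distance from $y$. This proves (a). If (b) fails, then by (a) some color in $L(z)$ has no neighbor in $L(v)$. Give this color to $z$. The available colors form a degree-cover of the connected graph $T-z$ in which $v$ has more than $d_{T-z}(v)$ colors. By (a) this cover has a coloring, a contradiction.
\end{proof}

Let $F$ be a GDP-forest with a \emph{root} chosen in each component. Each block that has an edge contains a unique vertex nearest to the root, which we call its \emph{top}. A vertex $v$ that is not a root is a non-top vertex of exactly one block, its \emph{home block}. Let $a(v)$ be the degree of $v$ in its home block, with $a(v)=0$ for a root. If $v$ has a complete home block, let $B_v$ be the vertex set of this block. Otherwise let $B_v=\{v\}$; in this case $a(v)\leq2$. Thus $B_v$ is always a clique.

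Let $T$ be a connected induced subgraph of $F$. A vertex $v\in V(T)$ is an \emph{end} of $T$ if either $d_T(v)\leq2$, or there is a set $P\subseteq V(T)$ such that
\begin{equation}\label{eq:end}
v\in P\subsetneq B_v,\quad\text{and each $z\in P$ is a non-cut vertex of $T$ with } d_T(z)=d_T(v)\leq|P|.
\end{equation}

\begin{lemma}\label{lem:forest}
Let $F$ be a GDP-forest with roots chosen as above.
\begin{enumerate}[\rm(a)]
\item We have $2|E(F)|\leq\sum_{v\in V(F)}(a(v)+1)$.
\item Every nonempty connected induced subgraph $T$ of $F$ has an end.
\end{enumerate}
\end{lemma}

\begin{proof}
Within a block, the degree of the top is at most the number of other vertices. So the degree sum of the block is at most the sum of $a(v)+1$ over its non-top vertices $v$. Adding over the blocks gives (a).

For (b), give the roots depth $0$, and give each other vertex a depth one more than that of the top of its home block. A neighbor of a vertex $z$ either lies in the home block of $z$ or is deeper than $z$. Let $v$ be a deepest vertex of $T$. We may assume that $d_T(v)\geq3$, so $v$ has a complete home block. Let $P$ be the set of vertices of $T$ with this home block. They all have the same depth as $v$, so each of them has closed neighborhood $B_v\cap V(T)$ in $T$. This set is a clique, and it consists of $P$ and possibly the top of the block. Hence~\eqref{eq:end} holds.
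\end{proof}

\section{Properties of a minimum counterexample $G$}\label{sec:min}

In this section and the next, $(G,h,M)$ is a counterexample to Theorem~\ref{thm:stronger} with the fewest vertices, and $(H,L)$ is an $h$-cover of $G$ with no coloring. We write $V=V(G)$ and $d(v)=d_G(v)$.

\subsection{General observations}

By minimality, every proper subset of $V$ has a coloring. As a coloring of $V-v$ does not extend to $v$, we have $d(v)\geq h(v)$. Define the \emph{excess} of $v$ by
$$x(v)=\bigl(d(v)-h(v)\bigr)+\bigl(k-1-h(v)\bigr).$$
Both summands are nonnegative. An unmarked vertex $v$ is \emph{low} if $x(v)=0$ and \emph{high} if $x(v)\geq1$. Thus a low vertex has $d(v)=h(v)=k-1$. Let $\Lambda$ and $W$ be the sets of low and of high vertices. Then $V$ is the disjoint union of $\Lambda$, $W$, and $M$, and $G[\Lambda\cup W]$ has no parallel edges. We use the next observation throughout. It holds because $d(v)-h(v)\leq x(v)$.

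\begin{obs}\label{obs:available}
Under a coloring of a subset of $V$, an uncolored vertex $v$ with $t$ edges to uncolored vertices has at least $t-x(v)$ available colors.
\end{obs}

In particular, coloring all vertices outside a component of $G[\Lambda]$ leaves a degree-cover of that component. By Theorem~\ref{thm:GDP}, $G[\Lambda]$ is a GDP-forest. We fix roots in $G[\Lambda]$ and use the notation of Section~\ref{sec:GDP} for it.

\begin{lemma}\label{lem:extend}
Let $\emptyset\neq S\subseteq S'\subseteq V$. If some coloring of $S$ does not extend to $S'$, then there is a set $Z\subseteq S'\setminus S$ with $\rho(S\cup Z)\leq\rho(S)-2j$.
\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:residual} with $G'=G[S'\setminus S]$. This multigraph is not DP $h'$-colorable and has fewer vertices than $G$. By minimality, $\rho'(Z)\leq-2j$ for some $Z\subseteq V(G')$.
\end{proof}

\subsection{Cliques of low vertices in $G$}

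For a nonempty clique $B\subseteq\Lambda$, let
$$I(B)=\{u\in W: B\subseteq N_G(u)\text{ and }|B|\geq2x(u)+2\}.$$

\begin{lemma}\label{lem:twins}
Let $B\subseteq\Lambda$ be a nonempty clique.
\begin{enumerate}[\rm(a)]
\item If $P\subsetneq B$ and $u\in W\setminus I(B)$, then $\|u,P\|\leq2x(u)$.
\item The set $B\cup I(B)$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B\subseteq N_G(u)$, then $|P|\leq|B|-1\leq2x(u)$. So let $z\in B\setminus N_G(u)$, and suppose that $\|u,B\|\geq2x(u)+1$. Pick $v\in B\cap N_G(u)$ and color $V\setminus(B+u)$. Then $u$ has at least $x(u)+1\geq2$ available colors. For each $y\in B$, choose a set $L^*(y)$ of exactly $|B|-1+\|y,u\|$ available colors.

Let $c$ be an available color of $u$. The clique $B$ cannot be colored from the lists $L^*(y)\setminus N_H(c)$. By Lemma~\ref{lem:degree}, $c$ has a neighbor in $L^*(v)$, and the rest of $L^*(v)$ is perfectly matched with $L^*(z)$. So $c$ is adjacent to the unique color of $L^*(v)$ that has no neighbor in $L^*(z)$. This can hold for only one $c$, a contradiction.

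(b) Suppose that $u,w\in I(B)$ are distinct and nonadjacent. Color $V\setminus(B\cup\{u,w\})$. Fix $v\in B$ and a set $L^*(v)$ of $|B|+1$ available colors of $v$. Each of $u$ and $w$ has at least $|B|/2+1$ available colors. So either one of these colors has no neighbor in $L^*(v)$, or a color of $u$ and a color of $w$ have the same neighbor in $L^*(v)$. In both cases we can color $u$ and $w$ so that $v$ keeps at least $|B|$ available colors. By Lemma~\ref{lem:degree}(a), the coloring extends to $B$, a contradiction.
\end{proof}

The next lemma is the heart of the proof. We take a low vertex $v$ in a large clique and grow a set around it, one neighbor at a time. At each step the potential increases by no more than it would if the neighbors of $v$ were pairwise adjacent.

\begin{lemma}\label{lem:clique}
Every nonempty clique $B\subseteq\Lambda$ satisfies $|B|+|I(B)|\leq k-1-j$.
\end{lemma}

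\begin{proof}
Suppose that the clique $Q=B\cup I(B)$ has at least $k-j$ vertices, and fix $v\in B$. Then
\begin{equation}\label{eq:few}
\|v,V\setminus Q\|\leq j.
\end{equation}
Say that a coloring $\varphi$ of a set $Y\subseteq V-v$ \emph{saves} $v$ if $|L_\varphi(v)|>k-1-\|v,Y\|$. Any extension of $\varphi$ to a larger subset of $V-v$ then saves $v$ too. We first note that
\begin{equation}\label{eq:save}
\text{if $v\in R\subseteq Q$ and $|Q\setminus R|\leq2$, then no coloring of $V\setminus R$ saves $v$.}
\end{equation}
Indeed, such a coloring would extend greedily to $G$. First color $R\cap I(B)$; each vertex $u$ of this set has at least $|B|-2\geq2x(u)>x(u)$ uncolored neighbors. Next color $(R\cap B)-v$; these vertices are low and have the uncolored neighbor $v$. Finally, $v$ has an available color since it is saved.

Define $\pi(i)=(k-i)(i-\eps)$. Then
\begin{equation}\label{eq:pi}
\pi(2)=k-1+\eps+\gamma,\qquad\pi(i+1)-\pi(i)=k-1+\eps-2i,\qquad\pi(k)=0.
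\end{equation}
In particular, $\pi$ is increasing on $[0,j+1]$.

\medskip
\noindent{\bf Claim 1.} \emph{There is a set $Y_0\subseteq V-v$ with $|Y_0\cap Q|\leq1$, $\|v,Y_0\|\geq2$, and $\rho(Y_0)\leq\pi(2)-2j$.}
\medskip

If $\|v,u\|\geq2$ for some vertex $u$, take $Y_0=\{u\}$. This works because $\rho(u)\leq k-1+\eps$ and $\gamma\geq2j$.

Otherwise $v$ has $k-1$ distinct neighbors. A proper $(k-1)$-coloring of $G$ gives the same color to two of them, say $u$ and $w$. They are nonadjacent, so at most one of them is in $Q$. Let $R=Q\setminus\{u,w\}$. Form $G'$ from $G-R$ by identifying $u$ and $w$ into a new vertex $z$, keeping parallel edges. Mark $z$ and put $h'(z)=\max\{0,h(u)+h(w)-(k-1)\}$. All other vertices keep their marks and list sizes. By the choice of $u$ and $w$ we have $\chi(G')\leq k-1$, so the new triple is admissible. Its potential $\rho'$ satisfies
\begin{equation}\label{eq:merge}
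\rho'(z)\geq\rho(u)+\rho(w)-(k-1+\eps+\gamma)=\rho(u)+\rho(w)-\pi(2).
\end{equation}

Since $|L(v)|=k-1$, the matchings from $L(u)$ and from $L(w)$ to $L(v)$ extend to injections into $L(v)$. Their images share at least $h'(z)$ colors. So there are $h'(z)$ pairwise disjoint pairs $(c,c')\in L(u)\times L(w)$ such that $c$ and $c'$ together have at most one neighbor in $L(v)$. Take these pairs as the colors of $z$, and join $(c,c')$ to the remaining neighbors of $c$ and of $c'$. As the pairs are disjoint, this yields an $h'$-cover of $G'$. A coloring of this cover would give a coloring of $V\setminus R$ that saves $v$, contrary to~\eqref{eq:save}.

By minimality, some $S\subseteq V(G')$ has $\rho'(S)\leq-2j$. Sets that avoid $z$ have the same potential as in $G$, so $z\in S$. By~\eqref{eq:merge}, the set $Y_0=(S-z)\cup\{u,w\}$ satisfies Claim~1.

\medskip
From now on let $R=Q\setminus Y_0$, and let $\mathcal Y$ be the family of sets $Y$ with $Y_0\subseteq Y\subseteq V\setminus R$. By~\eqref{eq:few}, each $Y\in\mathcal Y$ has $2\leq\|v,Y\|\leq j+1$.

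\medskip
\noindent{\bf Claim 2.} \emph{For every $Y\in\mathcal Y$ and every $u\in N_G(v)\setminus Y$, there is a set $Y'\in\mathcal Y$ with $Y\subseteq Y'$, $u\notin Y'$, and}
$$\rho(Y'+u)\leq\rho(Y)+k-1+\eps-2\|v,Y\|.$$

Put $i=\|v,Y\|$ and $r=k-1-h(u)+\|u,Y\|$. Then
\begin{equation}\label{eq:add}
\rho(Y+u)\leq\rho(Y)+k-1+\eps-2r.
\end{equation}
If $r\geq i$, take $Y'=Y$. So assume that $r<i$, and let $\varphi$ be a coloring of $Y$. Then $|L_\varphi(u)|\geq k-1-r>k-1-i\geq0$.

We extend $\varphi$ to a coloring of $Y+u$ that saves $v$. If $\varphi$ saves $v$, then any available color of $u$ will do. If not, then $|L_\varphi(v)|=k-1-i<|L_\varphi(u)|$. At most $\|u,v\|\cdot|L_\varphi(v)|$ edges of $H$ join these two sets. Hence some color in $L_\varphi(u)$ has fewer than $\|u,v\|$ neighbors in $L_\varphi(v)$, and we give that color to $u$.

By~\eqref{eq:save} applied to $R-u$, this coloring of $Y+u$ does not extend to $(V\setminus R)+u$. Lemma~\ref{lem:extend} and~\eqref{eq:add} now give a set $Y'\in\mathcal Y$ with $Y\subseteq Y'$, $u\notin Y'$, and
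$$\rho(Y'+u)\leq\rho(Y+u)-2j\leq\rho(Y)+k-1+\eps-2(r+j).$$
It remains to check that $i\leq r+j$. If $u\in Q$, then $r\geq|Y\cap Q|$, and $i\leq|Y\cap Q|+j$ by~\eqref{eq:few}. If $u\notin Q$, then $\|v,Y\setminus Q\|\leq j-1$ by~\eqref{eq:few}, so $i\leq j$. This proves Claim~2.

\medskip
Choose a largest $Y\in\mathcal Y$ with $\rho(Y)\leq\pi(\|v,Y\|)-2j$. Such a set exists, because $Y_0$ qualifies by Claim~1 and the monotonicity of $\pi$. Put $i=\|v,Y\|$. Suppose that $v$ has a neighbor $u\notin Y\cup R$. Then Claim~2 and~\eqref{eq:pi} give a larger set $Y'+u\in\mathcal Y$ with
$$\rho(Y'+u)\leq\pi(i+1)-2j\leq\pi(\|v,Y'+u\|)-2j,$$
contrary to the choice of $Y$. So $N_G(v)\subseteq Y\cup R$, and we can write $R-v=\{u_1,\dots,u_s\}$ with $s=k-1-i$.

Apply Claim~2 to $u_1,\dots,u_s$ in turn. Every member of $\mathcal Y$ that contains $Y$ has exactly $i$ edges to $v$, so we obtain sets $Y=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_s$ in $\mathcal Y$ with
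$$\rho(Z_t+u_t)\leq\rho(Z_{t-1})+k-1+\eps-2i\qquad\text{for }1\leq t\leq s.$$
Let $R_t=\{u_1,\dots,u_t\}$, with $R_0=\emptyset$. Since $R$ is a clique and $Z_{t-1}\subseteq Z_t$,
\begin{align*}
\rho(Z_t\cup R_t)&=\rho(Z_t+u_t)+\rho(R_{t-1})-2\|R_{t-1},Z_t\|-2(t-1)\\
&\leq\rho(Z_{t-1}\cup R_{t-1})+k-1+\eps-2(i+t-1).
\end{align*}
By~\eqref{eq:pi} and induction, $\rho(Z_t\cup R_t)\leq\pi(i+t)-2j$ for all $t\leq s$. The set $S=Z_s\cup R_s$ contains every neighbor of $v$ but not $v$ itself. Therefore
$$\rho(S+v)\leq\pi(k-1)-2j+(k-1+\eps)-2(k-1)=\pi(k)-2j=-2j.$$
This contradicts the hypothesis of Theorem~\ref{thm:stronger}.
\end{proof}

We deduce an analog of Theorem~\ref{thm:Dirac}. Let $X=\sum_{u\in W}x(u)$.

\begin{lemma}\label{lem:Dirac}
If $M=\emptyset$, then $X\geq k-3$.
\end{lemma}

\begin{proof}
Here $G$ has no parallel edges. If $\Lambda=\emptyset$, then any vertex $v$ gives $X\geq x(v)+d(v)\geq k-1$. Otherwise let $v$ be an end of a component $T$ of $G[\Lambda]$, and put $p=d_T(v)$. If $p\leq2$, then $v$ has at least $k-3$ high neighbors, and we are done.

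So let $p\geq3$, take $P$ as in~\eqref{eq:end}, and put $i=|I(B_v)|$. Each vertex of $P$ has exactly $q=k-1-p-i$ neighbors in $W\setminus I(B_v)$. Since $p<|B_v|$, Lemma~\ref{lem:clique} gives $q>j\geq2$. By Lemma~\ref{lem:twins}(a), the total excess of $W\setminus I(B_v)$ is at least $|P|q/2\geq pq/2$. Hence
$$X\geq i+\frac{pq}2\geq i+p+q-2=k-3,$$
where the second inequality is equivalent to $(p-2)(q-2)\geq0$.
\end{proof}

\subsection{Edges between low and high vertices in $G$}

An edge $vw$ with $v\in\Lambda$ and $w\in W\setminus I(B_v)$ is called an \emph{outer edge}. Our aim is to show that outer edges form a sparse graph. We start by bounding the number of ways in which two high vertices can prevent a connected set of low vertices from being colored.

\begin{lemma}\label{lem:pairs}
Let $T$ be a connected induced subgraph of $G[\Lambda]$, let $v$ be an end of $T$, and let $vw$ be an outer edge. Let $u\in W-w$ satisfy $m:=\|u,V(T)\|\geq1$, and let $\varphi$ be a coloring of a set disjoint from $V(T)\cup\{u,w\}$. Call a pair $(c,c')\in L(u)\times L(w)$ \emph{bad} if $T$ has no coloring from the lists $L_\varphi(y)\setminus(N_H(c)\cup N_H(c'))$. Then there are at most $(2x(w)+2)m$ bad pairs.
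\end{lemma}

\begin{proof}
For each $y\in V(T)$, choose $L^*(y)\subseteq L_\varphi(y)$ of size exactly $d_T(y)+\|y,\{u,w\}\|$. We first observe that
\begin{equation}\label{eq:m}
\text{each $c'\in L(w)$ is in at most $m$ bad pairs.}
\end{equation}
Otherwise give $u$ a list of $m+1$ colors that form bad pairs with $c'$, and give each $y\in V(T)$ the list $L^*(y)\setminus N_H(c')$. By Lemma~\ref{lem:degree}(a), the connected graph $G[V(T)+u]$ can be colored from these lists, a contradiction.

For a bad pair $(c,c')$, put $L'(y)=L^*(y)\setminus(N_H(c)\cup N_H(c'))$. These lists form a degree-cover of $T$ with no coloring, so $|L'(y)|=d_T(y)$ for all $y$. Thus $c$ has a neighbor in $L^*(y)$ whenever $uy$ is an edge, $c'$ has one whenever $wy$ is an edge, and $c$ and $c'$ have no common neighbor in $L^*(y)$. In particular, $c'$ has a neighbor in $L^*(v)\setminus L'(v)$, and this neighbor determines $c'$.

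If $d_T(v)\leq2x(w)$, then at most $|L^*(v)|\leq2x(w)+2$ colors $c'$ occur in bad pairs, and we are done by~\eqref{eq:m}. So assume that $d_T(v)\geq2x(w)+1\geq3$, and take $P$ as in~\eqref{eq:end}. By Lemma~\ref{lem:twins}(a), $\|w,P\|\leq2x(w)<|P|$. Hence $P\setminus N_G(w)\neq\emptyset$. By Lemma~\ref{lem:degree}(b), for every bad pair and every $z\in P\setminus N_G(w)$,
\begin{equation}\label{eq:det}
\text{$L'(v)$ is the set of colors in $L(v)$ that have a neighbor in $L'(z)$.}
\end{equation}

\medskip
{\bf Case 1:} Some $z\in P$ is adjacent to neither $u$ nor $w$. Then $L'(z)=L^*(z)$, so by~\eqref{eq:det} the set $L'(v)$ is the same for all bad pairs. Since $|L^*(v)\setminus L'(v)|\leq2$, at most two colors $c'$ occur in bad pairs. By~\eqref{eq:m}, there are at most $2m$ bad pairs.

\medskip
{\bf Case 2:} Every vertex of $P$ is adjacent to $u$ or to $w$. Then $|P|\leq m+2x(w)$. Fix $z\in P\setminus N_G(w)$. In a bad pair $(c,c')$, the color $c$ has a neighbor in $L^*(z)$, so there are at most $|L^*(z)|\leq|P|+1$ choices for $c$. The color $c$ determines $L'(z)$, and hence $L'(v)$ by~\eqref{eq:det}. It then determines $c'$, because $c'$ is adjacent to the only color of $L^*(v)\setminus L'(v)$ that is not adjacent to $c$. So the number of bad pairs is at most $m+2x(w)+1\leq(2x(w)+2)m$.
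\end{proof}

\begin{lemma}\label{lem:assign}
Each outer edge can be assigned to one of its endpoints so that every low vertex receives at most one edge and every high vertex $u$ receives at most $17x(u)$ edges.
\end{lemma}

\begin{proof}
Start with the bipartite graph on $\Lambda\cup W$ formed by the outer edges. As long as possible, delete a low vertex of degree at most $1$ or a high vertex $u$ of degree at most $10x(u)+7$, and assign to it the edges deleted with it. Since $10x(u)+7\leq17x(u)$, we are done if no vertex survives.

Otherwise the surviving vertices form nonempty sets $A\subseteq\Lambda$ and $U\subseteq W$. Each $v\in A$ has outer edges to at least two vertices of $U$, and each $u\in U$ satisfies $\|u,A\|\geq10x(u)+8$. Fix a coloring $\varphi$ of $V\setminus(A\cup U)$. We obtain a contradiction by extending $\varphi$ to $G$.

For a component $T$ of $G[A]$, let $U_T$ be the set of vertices of $U$ that have a neighbor in $T$. For $S\subseteq U$, call an extension of $\varphi$ to $S$ \emph{good} if it extends further to each component $T$ with $U_T\subseteq S$. Whether it extends to $T$ depends only on its values on $U_T$, so a restriction of a good extension is good. Let $\nu(S)$ be the number of good extensions to $S$. No set $U_T$ is empty, so $\nu(\emptyset)=1$. We prove by induction on $|S|$ that
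\begin{equation}\label{eq:count}
\nu(S)\geq(4x(u)+4)\,\nu(S-u)\qquad\text{whenever }u\in S\subseteq U.
\end{equation}

Each good extension to $S-u$ can be continued to $u$ in at least $\|u,A\|-x(u)$ ways. If the result is not good, then it fails to extend to some component $T$ with $u\in U_T\subseteq S$. Fix such a $T$. Let $v$ be an end of $T$, and let $vw$ be an outer edge with $w\in U-u$. Then $w\in S$. A continuation that fails at $T$ consists of a good extension to $S\setminus\{u,w\}$ and a pair of colors that is bad for this extension. By Lemma~\ref{lem:pairs} and the induction hypothesis for $w\in S-u$, the number of these continuations is at most
$$(2x(w)+2)\,\|u,V(T)\|\,\nu(S\setminus\{u,w\})\leq\frac12\|u,V(T)\|\,\nu(S-u).$$
Summing over $T$, we get
$$\nu(S)\geq\left(\frac12\|u,A\|-x(u)\right)\nu(S-u)\geq(4x(u)+4)\,\nu(S-u).$$
This proves~\eqref{eq:count}, and so $\nu(U)>0$. A good extension to $U$ extends to every component of $G[A]$. No edge joins two of these components, so we obtain a coloring of $G$.
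\end{proof}

\section{Discharging}\label{sec:dis}

Give each vertex $v$ the initial charge $\rho(v)-d(v)$. This equals $\eps-x(v)$ if $v\notin M$, and $\eps-x(v)-\gamma$ if $v\in M$. The charges add up to $\rho(V)$. Fix an assignment as in Lemma~\ref{lem:assign}, and move charge by two rules.

\begin{enumerate}
\item[(R1)] A high vertex takes $\alpha$ from the low endpoint of each outer edge assigned to it.
\item[(R2)] A marked vertex takes $\alpha$ along each edge that joins it to a low vertex.
\end{enumerate}

Let $ch^*(v)$ be the resulting charge of $v$. A high vertex $u$ has $x(u)\geq1$, so
$$ch^*(u)\leq\eps-x(u)+17\alpha x(u)\leq-(1-\theta)x(u)=-\frac{2j}{k-3}\,x(u).$$
A marked vertex $u$ has $d(u)\leq k-1+x(u)$, so by~\eqref{eq:gamma},
$$ch^*(u)\leq\eps-x(u)-\gamma+\alpha(k-1+x(u))\leq-2j.$$

We treat the low vertices together. Each $v\in\Lambda$ satisfies
$$a(v)+1+|I(B_v)|\leq k-1-j.$$
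If $v$ has a complete home block, this is Lemma~\ref{lem:clique}. If not, then $a(v)\leq2$ and $I(B_v)=\emptyset$, and it follows from $k\geq2j+4$. By Lemma~\ref{lem:forest}(a), the number of edges that are outer or that join $\Lambda$ to $M$ is therefore
$$(k-1)|\Lambda|-2|E(G[\Lambda])|-\sum_{v\in\Lambda}|I(B_v)|\geq j|\Lambda|.$$
At most $|\Lambda|$ of these edges are assigned to low vertices, and each of the others carries charge $\alpha$ out of $\Lambda$. Hence
$$\sum_{v\in\Lambda}ch^*(v)\leq\eps|\Lambda|-\alpha(j-1)|\Lambda|=0.$$

Altogether,
$$\rho(V)=\sum_{v\in V}ch^*(v)\leq-2j\left(\frac{X}{k-3}+|M|\right).$$
By Lemma~\ref{lem:Dirac}, the expression in parentheses is at least $1$. So $\rho(V)\leq-2j$, and this contradiction proves Theorem~\ref{thm:stronger}.\qed

\section{Bounds for DP-coloring and list coloring}\label{sec:bounds}

In this section $j$ attains the maximum in~\eqref{eq:epsk}, so $\eps=\eps_k$. For a $(k-1)$-colorable graph $G$, we use the admissible triple with $h\equiv k-1$ and $M=\emptyset$. Its potential is $\rho(S)=(k-1+\eps_k)|S|-2|E(G[S])|$.

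\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Every set has nonnegative potential, so Theorem~\ref{thm:stronger} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All proper subgraphs of $G$ are $(k-1)$-colorable. So either $G$ is $k$-critical or $\chi(G)\leq k-1$, and we assume the latter. There is a $(k-1)$-cover of $G$ in which $V(G)$ has no coloring but each of its proper subsets has one. When $G$ is list $k$-critical, we take the cover that arises from lists of size $k-1$ from which $G$ cannot be colored.

Let $S\subseteq V(G)$ have the least potential. By Theorem~\ref{thm:stronger}, $\rho(S)\leq-2j$. If $S\neq V(G)$, then $S$ has a coloring, and this coloring does not extend to $G$. Observation~\ref{obs:residual} and Theorem~\ref{thm:stronger}, applied to $G-S$, then give a set $Z$ with $\rho(S\cup Z)\leq\rho(S)-2j$, contrary to the choice of $S$. Hence $S=V(G)$, and $2|E(G)|\geq(k-1+\eps_k)n+2j$.

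The inequality in~\eqref{eq:main} follows from~\eqref{eq:rate} and Theorem~\ref{thm:KY}, as the latter gives $2f(n,k)>(k-\frac2{k-1})n-k$.
\end{proof}

For the upper bounds we use a familiar family produced by Haj\'os' construction. For $t\geq2$, the graph $G_t$ consists of vertices $u_0,\dots,u_t$ and disjoint cliques $C_1,\dots,C_t$ of size $k-2$. Each vertex of $C_i$ is joined to $u_{i-1}$ and $u_i$, and $u_0u_t$ is an edge. This graph has $n=t(k-1)+1$ vertices. The vertices $u_1,\dots,u_{t-1}$ have degree $2k-4$ and all others have degree $k-1$, so
\begin{equation}\label{eq:Gt}
2|E(G_t)|=(k-1)n+(t-1)(k-3)=(k-1)n+\frac{k-3}{k-1}(n-k).
\end{equation}

\begin{lemma}\label{lem:Gt}
For $k\geq4$, the graph $G_t$ is $k$-critical, list $k$-critical, and DP $k$-critical.
\end{lemma}

\begin{proof}
A proper $(k-1)$-coloring would give all the vertices $u_i$ the same color, so $\chi(G_t)\geq k$. Let $F$ be a nonempty subgraph of $G_t$ with minimum degree at least $k-1$. Then $F$ meets some $C_i$. Whenever $F$ meets $C_i$, it contains all edges incident with $C_i$, and hence the vertices $u_{i-1}$ and $u_i$. Whenever $F$ contains $u_i$ with $0<i<t$, it meets both $C_i$ and $C_{i+1}$. So $F$ contains all edges incident with $C_1\cup\dots\cup C_t$. It also contains $u_0u_t$, since $u_0$ has degree $k-1$. Thus $F=G_t$. By greedy coloring, every proper subgraph of $G_t$ is DP $(k-1)$-colorable, and $G_t$ is DP $k$-colorable.
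\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The upper bound follows from Lemma~\ref{lem:Gt} and~\eqref{eq:Gt} by letting $t\to\infty$. Since $\eps_k<1-\frac4{k-3}<\frac{k-3}{k-1}$, the lower bound follows from Theorems~\ref{thm:KY} and~\ref{thm:main}. The limits then follow from~\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Lemma~\ref{lem:Gt}, all three functions are at most $|E(G_t)|$. By Theorem~\ref{thm:KY} and~\eqref{eq:Gt}, $f(n,k)=|E(G_t)|$. By~\eqref{eq:rate}, $\eps_kn>(1-\frac1t)n>(t-1)(k-3)$, so the minimum in~\eqref{eq:main} is $f(n,k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Brooks}]
The value $j=36$ in~\eqref{eq:epsk} shows that $\eps_k\geq\frac12>\frac{k-3}{2k-1}$ for $k\geq283$. By~\eqref{eq:uniform}, the graph $G$ has no $k$-critical subgraph. So $\chi(G)\leq k-1$, and Theorem~\ref{thm:mad} applies. The second statement follows from~\eqref{eq:uniform} and Theorem~\ref{thm:main}.

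The graph $G_2$ has $2k-1$ vertices and average degree $k-1+\frac{k-3}{2k-1}$, so the second statement is sharp. It is $K_k$-free, being $k$-critical. For the sharpness of the first statement, it remains to check that no subgraph $F$ of $G_2$ has larger average degree. Suppose that $F$ has the largest average degree. Then $F$ contains $u_1$, since all other vertices have degree at most $k-1$. The two cliques $C_1+u_0$ and $C_2+u_2$ each have $k-1$ vertices. If $F$ meets such a clique in $s$ vertices with $s<k-1$, then each of these $s$ vertices has degree at most $k-2$ in $F$, and together they add at most $s$ to $d_F(u_1)$. The other clique adds at most $k-2$ to $d_F(u_1)$. So in this case $\sum_{y\in V(F)}(d_F(y)-(k-1))<0$, which is impossible. Hence $F=G_2$.
\end{proof}

{\bf Concluding remarks.} Corollary~\ref{cor:limit} places $1-\gDP(k)$ and $1-g_\ell(k)$ between $\frac2{k-1}$ and $\frac{12}{\sqrt k}$, and we do not know their order of magnitude. The square root in our bound comes from balancing two losses: about $17/j$ from Lemma~\ref{lem:assign}, and about $2j/k$ from the additive term that Lemma~\ref{lem:clique} requires. For $k\leq20$, our argument does not improve the bounds on $\gDP(k)$ and $g_\ell(k)$ given in~\cite{BCKX,BCKX2}. It would be interesting to know whether Theorem~\ref{thm:KY} holds for list $k$-critical graphs of every order.

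\end{document}
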